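\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,times}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newenvironment{proof}{{\it Proof:}}{\mbox{} $\Box$}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\td}{\mathrm{trdeg}}
\newcommand{\nt}[1]{\mbox{\it #1}}

\title{Deciding Assertions in Polynomial Programs\\
with Uninterpreted Functions\\
Using Algebraically Diverse Interpretations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Equality assertions are decidable for nondeterministic programs over
polynomial arithmetic, and for programs over uninterpreted functions.
They are also decidable when uninterpreted functions are combined with
linear arithmetic. To our knowledge, the combination with full
polynomial arithmetic has remained open.

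We prove that it is decidable. An assertion may be any positive Boolean
combination of equations. Programs may read arbitrary inputs, use
disequality guards, and call recursive procedures without parameters.

The proof adapts the maximally diverse interpretations of Bryant,
German, and Velev. We require different function applications to have
algebraically independent values, and not merely different ones. One
such interpretation suffices to check any assertion. In each of them,
every set of equations in finitely many variables is equivalent to a
finite subset, although this fails for arbitrary interpretations. It
follows that every valid assertion has a finite, checkable certificate.

As applications, we decide identities between recursively defined
sequences involving unspecified functions, and equivalence for a class
of macro tree transducers that may both nest calls and copy their
parameter.
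\end{abstract}

\section{Introduction}

M\"uller-Olm and Seidl showed how to decide whether a polynomial
equation holds at a given point of a program with polynomial
assignments and nondeterministic branching \cite{ms04}. They propagate
the equation backward through the program, collecting weakest
preconditions, and Hilbert's basis theorem guarantees that finitely many
of these imply all the others. With R\"uthing, they obtained the
corresponding result for programs whose operators are all uninterpreted
\cite{mrs05}. There, termination follows from properties of
unification. Both results allow branches to be guarded by
disequalities. Equality guards make the problem undecidable, even
without arithmetic \cite{mrs05}.

Most computations mix the two kinds of operator. A read-only array or a
library routine is naturally modeled by an uninterpreted function, whose
arguments and results then take part in arithmetic. Gulwani and Tiwari
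proved that assertion checking is decidable for uninterpreted functions
combined with {\em linear} arithmetic \cite{gt06}, and extended their
method to other convex theories with suitable unification algorithms
\cite{gt07}. Multiplication lies outside this framework, since $xy=0$
implies a disjunction of equations without implying either one. As far
as we know, decidability has remained open for programs that can
multiply, a class that includes a loop computing the inner product of
two arrays.

Two natural approaches fail. One cannot replace an uninterpreted
function by a fixed polynomial, because a polynomial of degree $d$ has a
vanishing $(d+1)$st finite difference and a program can test this. Nor
can one treat each function application as a new variable and appeal to
Hilbert's theorem. A loop creates new applications forever, and its
weakest preconditions can form an infinite, strictly descending chain.
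Section~\ref{sec:logic} gives an example.

Bryant, German, and Velev observed that a formula whose equations occur
positively need only be checked in {\em maximally diverse}
interpretations \cite{bgv}. In these, two function applications have
the same value only when functional consistency forces it. Any other
interpretation arises by merging values, and merging cannot make a
positive formula false. They used this observation to shrink the
propositional encodings of loop-free verification conditions.

In this paper, we use the same principle to obtain termination for
programs with loops and recursion. In the presence of arithmetic, the
right notion of diversity is algebraic independence. We prove that an
analogue of Hilbert's basis theorem holds in every interpretation that
is diverse in this sense. Each point has a finite ``core'' of function
applications, outside of which new applications behave as fresh
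indeterminates. These can be specialized at will, so every equation
true of the point follows from finitely many polynomial equations on its
core. From this we derive a decision procedure.

Our method draws on several earlier ideas. Seidl, Maneth, and Kemper
decided equivalence of top-down tree-to-string transducers by searching
for inductive polynomial invariants in parallel with a search for
counterexamples \cite{smk18}. We follow that plan, and our theorem
extends their result on polynomial invariants to uninterpreted
functions. The quantity that identifies the core, a transcendence degree
minus a count, is a predimension in the sense of Hrushovski \cite{hr93}.
Zilber \cite{zi02} and Koiran \cite{ko03} used such quantities to study
fields with a generic function. Passing to an ultrapower to prove a
finite basis property is standard in universal algebraic geometry
\cite{dmr08}. In symbolic summation, Kauers and Schneider decide
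identities involving unspecified sequences evaluated at shifts of the
summation index \cite{ks06}. We allow arbitrary nested arguments.

We first define a logic of recursive clauses and state the main theorem.
We then introduce diverse interpretations and prove the finite basis
theorem. Next we eliminate function applications from quantifier-free
formulas, and use this to check certificates. The last technical section
shows how programs, recurrences, and tree transducers are expressed in
the logic.

\section{Polynomial Clauses with Uninterpreted Functions}
\label{sec:logic}

\begin{figure}
\begin{eqnarray*}
\nt{term} & ::= & \nt{variable} \mid \nt{rational}
   \mid \nt{term}+\nt{term} \mid \nt{term}\cdot\nt{term}\\
 && \mid \nt{function-symbol}(\nt{term},\ldots,\nt{term})\\[1ex]
\nt{p-formula} & ::= & \nt{term}=\nt{term}\\
 && \mid \nt{p-formula}\land\nt{p-formula}
    \mid \nt{p-formula}\lor\nt{p-formula}\\[1ex]
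\nt{rule} & ::= & N(\nt{term},\ldots,\nt{term}) \leftarrow
   N_1(\bar x_1),\ldots,N_r(\bar x_r),\ \nt{term}\neq 0\\[1ex]
\nt{query} & ::= & S(\bar x)\Rightarrow\nt{p-formula}
\end{eqnarray*}
\caption{Syntax of Clauses and Queries}
\label{fig:syntax}
\end{figure}

Figure~\ref{fig:syntax} gives the syntax. There are finitely many
function symbols, each with a fixed number of arguments, possibly zero.
A {\em grammar} is a finite set of rules over {\em nonterminals}
$N,N_1,S,\ldots$, each of which has a fixed dimension. In a rule
\begin{equation}
N(\bar t\,)\leftarrow N_1(\bar x_1),\ldots,N_r(\bar x_r),\ g\neq0
\label{eq:rule}
\end{equation}
we allow $r=0$, and all the variables listed in
$\bar x_1,\ldots,\bar x_r$ must be different. The terms $\bar t$ and the
{\em guard} $g$ may contain further variables, called {\em inputs}. We
omit the guard when $g$ is $1$. The formula in a query contains only the
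variables $\bar x$.

An {\em interpretation} $\D$ consists of an integral domain $D$
containing $\Q$, together with an arbitrary function $D^k\to D$ for each
function symbol with $k$ arguments. It assigns to each nonterminal $N$ a
set $L_N$ of tuples over $D$. These are the least sets closed under the
rules, with inputs ranging over $D$. The query $S(\bar x)\Rightarrow\phi$
{\em holds in} $\D$ if every tuple in $L_S$ satisfies $\phi$. It is
{\em valid} if it holds in every interpretation.

We write equations in the form $e=0$ and call a finite conjunction of
them a {\em system}. In an integral domain, $e=0\lor e'=0$ is equivalent
to $ee'=0$. Every p-formula can therefore be converted to an equivalent
system, and we assume that this has been done in queries.

\begin{theorem}
It is decidable whether a query is valid for a given grammar.
\label{thm:main}
\end{theorem}

We will use the following grammar as a running example:
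\begin{align*}
S(1,1,x,x)&\leftarrow\\
S\bigl(s\cdot f(x),\ t\cdot f(y),\ x+1,\ y+1\bigr)&\leftarrow S(s,t,x,y).
\end{align*}
The query is $S(s,t,x,y)\Rightarrow s=t$. Its weakest precondition
across $n$ iterations of the loop is
\[
P_n:\qquad s\prod_{i<n}f(x+i)\;=\;t\prod_{i<n}f(y+i).
\]
Interpret $f$ on $\Q$ by setting $f(0)=2$ and $f(a)=1$ elsewhere. The
point $(s,t,x,y)=(1,1,-m,1)$ satisfies $P_0,\ldots,P_m$ but not
$P_{m+1}$. So no finite set of these preconditions implies the rest,
even in this one interpretation.

\section{Positive Equality with Polynomial Arithmetic}

\subsection{Diverse Interpretations}

An {\em application} in $\D$ is a pair $(f,\bar a)$, where $f$ is a
function symbol and $\bar a$ is a tuple over $D$ of the right length.
Its {\em value} is $f(\bar a)$. We call $\D$ {\em diverse} if the values
of any finitely many different applications are algebraically
independent over $\Q$. In particular, a diverse interpretation satisfies
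\begin{equation}
f(\bar a)=f'(\bar a')\quad\Longrightarrow\quad f=f'\ \mbox{ and }\ \bar a=\bar a'.
\label{eq:inj}
\end{equation}
This consequence corresponds to the maximal diversity of \cite{bgv}. It
is not enough here, since the injective function $f(x)=x$ satisfies the
accidental law $f(x+1)=f(x)+1$.

Diversity can be expressed by universal first-order sentences. There is
one for each nonzero $P\in\Q[z_1,\ldots,z_m]$ and each list
$f_1,\ldots,f_m$ of symbols, stating that
$P(f_1(\bar x_1),\ldots,f_m(\bar x_m))\neq0$ whenever the applications
$(f_i,\bar x_i)$ are pairwise different. The axioms for integral domains
containing $\Q$ are universal as well.

\begin{lemma}
Let $D$ be an integral domain containing $\Q$. Suppose that values in
$D$ have been assigned to some applications, and that these values are
algebraically independent over $\Q$. Then this assignment extends to a
diverse interpretation on a domain containing $D$.
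\label{lem:extend}
\end{lemma}

\begin{proof}
Adjoin to $D$ a new indeterminate for each application over $D$ that has
no value, and make it the value of that application. The resulting
polynomial ring is an integral domain, and the assigned values remain
independent. Repeat this step countably many times and take the union.
\end{proof}

In particular, diverse interpretations exist. Any one of them determines
validity.

\begin{theorem}
Let $\D$ be a diverse interpretation. A query is valid if and only if it
holds in $\D$. If it is not valid, it fails in an interpretation with
domain $\Q$. The invalid queries are recursively enumerable.
\label{thm:diverse}
\end{theorem}

We first treat a single term $t(\bar y)$, which we convert to a
polynomial as follows. Process its function applications from the
innermost outward, maintaining a list of pairwise different entries
$(f_j,\bar p_j)$, where $\bar p_j$ is a tuple over
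$\Q[\bar y,z_1,\ldots,z_{j-1}]$. When the arguments of an occurrence of
$f$ have been converted to polynomials $\bar p$, add $(f,\bar p)$ to the
list unless it is already there. Then replace the occurrence by $z_j$,
where $j$ is the index of that entry. Call the final polynomial
$\hat t(\bar y,\bar z)$. In every interpretation, $t$ and $\hat t$ have
the same value when each $z_j$ is given the value $f_j(\bar p_j)$.

\begin{lemma}
If $\hat t$ is the zero polynomial, then $t$ vanishes identically in
every interpretation. Otherwise there is a tuple $\bar b$ of integers
such that $t(\bar b)\neq0$ in every diverse interpretation, and also in
some interpretation with domain $\Q$.
\label{lem:term}
\end{lemma}

\begin{proof}
The first statement is immediate. Suppose $\hat t\neq0$. For each $i<j$
with $f_i=f_j$, choose a nonzero component $d_{ij}$ of
$\bar p_i-\bar p_j$. Choose integer tuples $\bar b,\bar c$ at which
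$\hat t$ and all the $d_{ij}$ are nonzero.

The applications $(f_j,\bar p_j(\bar b,\bar c))$ are pairwise different.
We may therefore give them the values $c_j$, and give all other
applications over $\Q$ the value $0$. In this interpretation,
$t(\bar b)=\hat t(\bar b,\bar c)\neq0$.

Now take a diverse interpretation, set $\bar y=\bar b$, and let $v_j$ be
the value of the $j$th entry. We show by induction that the entries
denote pairwise different applications. If the first $j-1$ do, then
$v_1,\ldots,v_{j-1}$ are algebraically independent. Each
$d_{ij}(\bar b,\bar z)$ is a nonzero polynomial in $z_1,\ldots,z_{j-1}$,
so it does not vanish at these values. Thus the $j$th application
differs from all earlier ones. It follows that all the $v_j$ are
independent. As $\hat t(\bar b,\bar z)$ is a nonzero polynomial, we get
$t(\bar b)=\hat t(\bar b,\bar v)\neq0$.
\end{proof}

We can now complete the proof of Theorem~\ref{thm:diverse}. Consider a
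finite derivation tree for $S$, with separate input variables at each
node. Composing its rules gives a tuple of terms $\bar t$ and a term
$G$, the product of all the guards. In any interpretation, $L_S$
consists of the values taken by these tuples $\bar t$ at inputs with
$G\neq0$. The query therefore holds exactly when $G\cdot e(\bar t\,)$
vanishes identically, for every derivation tree and every equation $e=0$
of the query. Lemma~\ref{lem:term}, applied to each of these terms,
gives all three statements.

\subsection{A Finite Basis Theorem}

Return to the running example. In a diverse interpretation, $P_0$ and
$P_1$ give $s=t$ and $s\cdot(f(x)-f(y))=0$. By (\ref{eq:inj}), either
$s=t=0$, or $s=t$ and $x=y$. In both cases every $P_n$ holds, so the
infinite chain has collapsed. The next theorem, on which the decision
procedure rests, shows that this always happens. A term {\em over} $D$
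is one that may use elements of $D$ as constants.

\begin{theorem}
Let $\D$ be diverse, and let $\Gamma$ be any set of equations over $D$
in the variables $x_1,\ldots,x_k$. Then some finite subset of $\Gamma$
has the same solutions in $D^k$ as $\Gamma$.
\label{thm:basis}
\end{theorem}

We prove this using two lemmas about an ultrapower. Fix a nonprincipal
ultrafilter on the positive integers, and let $\D^*$ be the
corresponding ultrapower of $\D$. ``Almost all'' refers to this
ultrafilter. We identify $D$ with the constant sequences in $D^*$. By
\L o\'s's theorem, $\D^*$ is a diverse interpretation. Call an element
of $D^*$ {\em new} if it is not in $D$. Transcendence degrees of
integral domains are those of their fields of fractions.

\begin{lemma}
Distinct new values of applications in $\D^*$ are algebraically
independent over $D$.
\label{lem:new}
\end{lemma}

\begin{proof}
Let $v_1,\ldots,v_r$ be such values, and let $P\in D[z_1,\ldots,z_r]$ be
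nonzero, with coefficients $\bar c$. Let $Z\subseteq D$ be the set of
values of applications in $\D$. Choose a finite $B\subseteq Z$ that
minimizes $\td(\Q(\bar c,B)/\Q(B))$, and call the minimum $d$. For any
finite $B'\subseteq Z\setminus B$, the independence of $Z$ and the
minimality of $d$ give
\[
\td\bigl(\Q(\bar c,B,B')/\Q(B)\bigr)=|B'|+d .
\]
Hence $B'$ is algebraically independent over $\Q(\bar c,B)$.

The $v_i$ are distinct, and they are not in the finite set $B$. So for
almost all $m$, their $m$th components are distinct elements of
$Z\setminus B$, at which $P$ does not vanish. Thus
$P(v_1,\ldots,v_r)\neq0$.
\end{proof}

\begin{lemma}
For every $\xi\in(D^*)^k$ there is a system $\Lambda$ over $D$,
satisfied by $\xi$, with the following property. If $a\in D^k$ satisfies
$\Lambda$, then $a$ satisfies every equation over $D$ that $\xi$
satisfies.
\label{lem:core}
\end{lemma}

\begin{proof}
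An {\em application term} is a term over $D$, in the variables
$x_1,\ldots,x_k$, whose outermost operator is a function symbol. Call a
finite set $T$ of application terms {\em closed} if it contains all
application subterms of its members. For closed $T$, define the subring
\[
R_T=D\bigl[\,\xi,\ \tau(\xi):\tau\in T\,\bigr]\subseteq D^* .
\]
Let $n(T)$ be the number of distinct new elements among the values
$\tau(\xi)$ for $\tau\in T$, and put
\[
\delta(T)=\td(R_T/D)-n(T).
\]
Lemma~\ref{lem:new} shows that $\delta(T)\geq0$. We can therefore fix a
closed set $T_0$, the {\em core}, for which $\delta$ is least.

Let $K$ be the field of fractions of $D$. Introduce a variable $z_\tau$
for each $\tau\in T_0$, and consider the ideal of polynomials in
$K[\bar x,\bar z]$ that vanish at $\bar x=\xi$, $z_\tau=\tau(\xi)$. By
Hilbert's basis theorem it has finitely many generators, and we may take
their coefficients in $D$. Substitute $\tau$ for $z_\tau$ in each
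generator and equate the result to zero. These equations form $\Lambda$.

Let $a\in D^k$ satisfy $\Lambda$. Call a closed set $T$ {\em good} if
there is a $D$-algebra homomorphism $h\colon R_T\to D$ with $h(\xi)=a$
and $h(\tau(\xi))=\tau(a)$ for all $\tau\in T$. Every polynomial in the
ideal above vanishes at $\bar x=a$, $z_\tau=\tau(a)$, so $T_0$ is good.
Suppose that $T$ is good and that all application subterms of a term $u$
lie in $T$. Then $u$ is a polynomial in $\bar x$ and the members of $T$,
and so
\begin{equation}
u(\xi)\in R_T\qquad\mbox{and}\qquad h(u(\xi))=u(a).
\label{eq:hom}
\end{equation}

We claim that if $T$ is good, $\delta(T)=\delta(T_0)$, and
$T'=T\cup\{\sigma\}$ is closed, then $T'$ is good and
$\delta(T')=\delta(T_0)$. Write $\sigma=f(\bar u)$, and note that
(\ref{eq:hom}) applies to the terms $\bar u$. There are three cases.

\begin{enumerate}
\item The value $\sigma(\xi)$ is an element $d$ of $D$. Then almost all
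components of $\bar u(\xi)$ are tuples that $f$ maps to $d$. By
(\ref{eq:inj}) there is only one such tuple, say $\bar b$, and so
$\bar u(\xi)=\bar b$. Applying $h$ gives $\bar u(a)=\bar b$, and hence
$\sigma(a)=d=h(\sigma(\xi))$. The same $h$ shows that $T'$ is good.
Neither the ring nor $n$ has changed.

\item We have $\sigma(\xi)=\tau(\xi)$ for some $\tau=f'(\bar u')$ in
$T$. By (\ref{eq:inj}) in $\D^*$, we have $f=f'$ and
$\bar u(\xi)=\bar u'(\xi)$. Applying $h$ gives $\bar u(a)=\bar u'(a)$,
and hence $\sigma(a)=\tau(a)=h(\sigma(\xi))$. Again the same $h$ works,
and neither the ring nor $n$ has changed.

\item Otherwise $n(T')=n(T)+1$. If $\sigma(\xi)$ were algebraic over
$R_T$, we would have $\delta(T')<\delta(T_0)$, contrary to the choice of
the core. So $\sigma(\xi)$ is transcendental over $R_T$, and
$\delta(T')=\delta(T)$. The ring $R_{T'}$ is a polynomial ring over
$R_T$ in $\sigma(\xi)$, and we extend $h$ by sending $\sigma(\xi)$ to
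$\sigma(a)$.
\end{enumerate}

This proves the claim. Now let $e$ be a term over $D$ with $e(\xi)=0$.
Add its application subterms to $T_0$ one at a time, innermost first.
The resulting set is good, and (\ref{eq:hom}) gives $e(a)=h(e(\xi))=0$.
\end{proof}

To complete the proof of Theorem~\ref{thm:basis}, suppose that no finite
subset of $\Gamma$ suffices. We can then choose, one after another,
equations $e_m=0$ in $\Gamma$ and points $a_m\in D^k$ such that
\[
e_1(a_m)=\cdots=e_{m-1}(a_m)=0,\qquad e_m(a_m)\neq0 .
\]
Let $\xi$ be the point of $(D^*)^k$ represented by the sequence $(a_m)$.
Then $e_n(\xi)=0$ for every $n$. The system $\Lambda$ of
Lemma~\ref{lem:core} is finite and true of $\xi$, so it is true of some
$a_m$. Since $e_m(\xi)=0$, the lemma gives $e_m(a_m)=0$. This is a
contradiction.

\section{Eliminating Function Applications}

We need to test implications between formulas over the class of diverse
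interpretations. As in Ackermann's reduction \cite{ack54}, we replace
applications by variables. As in the method of Nelson and Oppen
\cite{no79}, we enumerate the possible patterns of equalities. The
additional step is a test for algebraic independence.

\subsection{Example}

Consider $P_0\land P_1\land\neg P_2$. Writing $z_1,z_2,z_3,z_4$ for
$f(x)$, $f(y)$, $f(x+1)$, $f(y+1)$, we obtain
\[
s=t\ \land\ sz_1=tz_2\ \land\ sz_1z_3\neq tz_2z_4 .
\]
These conditions force $s\neq0$ and $z_1=z_2$. If $x\neq y$, then $z_1$
and $z_2$ are values of different applications, and $z_1=z_2$ violates
independence. If $x=y$, then $z_3=z_4$ and the last conjunct fails. The
formula is thus unsatisfiable in diverse interpretations, although we
have seen that it is satisfiable in others.

\subsection{Algorithm}

\begin{theorem}
It is decidable whether a Boolean combination of equations, with
rational constants, is satisfiable in some diverse interpretation.
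\label{thm:qf}
\end{theorem}

\begin{proof}
Let $\Phi(\bar x)$ be the formula, and list its application subterms
$\tau_1,\ldots,\tau_m$ innermost first. Replace each $\tau_j$ by a
variable $z_j$. This turns $\Phi$ into a formula $\Phi'$ of polynomial
arithmetic, and the arguments of $\tau_j$ into polynomials
$\bar p_j(\bar x,\bar z)$. Let $f_j$ be the outermost symbol of
$\tau_j$.

A {\em pattern} is an equivalence relation $\sim$ on $\{1,\ldots,m\}$
that relates $i$ and $j$ only if $f_i=f_j$. For each pattern, define
\[
\Phi_\sim\;=\;\Phi'\ \land\
\bigwedge_{i\sim j}(\bar p_i=\bar p_j\land z_i=z_j)\ \land
\bigwedge_{i\not\sim j,\ f_i=f_j}\bar p_i\neq\bar p_j .
\]
Let $\bar z_\sim$ contain one variable $z_j$ from each class. We claim
that $\Phi$ is satisfiable in a diverse interpretation if and only if
some $\Phi_\sim$ has a complex solution in which $\bar z_\sim$ is
algebraically independent over $\Q$.

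{\it Only if:} Given a solution of $\Phi$, let $i\sim j$ when $\tau_i$
and $\tau_j$ denote the same application. The values of $\bar x$ and of
the $\tau_j$ satisfy $\Phi_\sim$, and those in $\bar z_\sim$ are
independent. They generate a finitely generated integral domain over
$\Q$, which embeds in $\C$.

{\it If:} Given the complex solution, assign the value $z_j$ to the
application $(f_j,\bar p_j)$. By the definition of $\Phi_\sim$, this
assignment is well defined, and different applications correspond to
different classes. Lemma~\ref{lem:extend} extends it to a diverse
interpretation. There, by induction on $j$, each $\tau_j$ has the value
$z_j$, and so $\Phi$ holds.

To test the condition in the claim, existentially quantify all variables
of $\Phi_\sim$ except $\bar z_\sim$. Effective quantifier elimination
for algebraically closed fields of characteristic zero \cite{ma02} gives
an equivalent Boolean combination of equations $P(\bar z_\sim)=0$ with
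rational coefficients. At an algebraically independent tuple, such an
equation is true exactly when $P$ is the zero polynomial.
\end{proof}

\section{Reduction to a Search for Certificates}

A {\em certificate} for the query $S(\bar x)\Rightarrow\phi$ consists of
a tuple $\bar w$ of fresh variables, a Boolean combination $\pi(\bar w)$
of equations, and a system $I_N(\bar x,\bar w)$ for each nonterminal
$N$. All constants in these formulas are rational. We require the
following.
\begin{enumerate}
\item The formula $\pi$ is satisfiable in some diverse interpretation.
\item For each rule (\ref{eq:rule}), the implication
\[
\pi(\bar w)\land\bigwedge_{i=1}^r I_{N_i}(\bar x_i,\bar w)\land g\neq0
\ \Longrightarrow\ I_N(\bar t,\bar w)
\]
is true for all values of its variables in all diverse interpretations.
\item The same is true of
$\pi(\bar w)\land I_S(\bar x,\bar w)\Rightarrow\phi(\bar x)$.
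\end{enumerate}
All three conditions are decidable by Theorem~\ref{thm:qf}. The running
example has a certificate with no variables $\bar w$, in which $I_S$ is
$s=t\land x=y$.

\begin{theorem}
A query is valid if and only if it has a certificate.
\label{thm:cert}
\end{theorem}

The difficulty is to find invariants whose inductiveness can be checked
over all diverse interpretations, since Theorem~\ref{thm:basis} concerns
only one at a time. We resolve it by choosing that one carefully. A
diverse interpretation $\E$, with domain $E$, is {\em existentially
closed} if every quantifier-free formula over $E$ that has a solution in
a diverse extension of $\E$ has a solution in $\E$. Every model of a
universal theory embeds in an existentially closed model
\cite[Section~8.2]{ho93}, so such an $\E$ exists. It is used only in the
proof and need not be computable.

\begin{lemma}
Let $\E$ be existentially closed. Suppose a quantifier-free formula
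$\Psi(\bar x,\bar c)$, with parameters $\bar c$ from $E$, is true for
all $\bar x$ over $E$. After extending the tuple $\bar c$ if necessary,
there is a quantifier-free $\pi(\bar w)$ such that $\pi(\bar c)$ is true
in $\E$, and $\pi(\bar w)\Rightarrow\Psi(\bar x,\bar w)$ is true in all
diverse interpretations.
\label{lem:compact}
\end{lemma}

\begin{proof}
Take the axioms for diverse interpretations, the quantifier-free diagram
of $\E$, and $\neg\Psi(\bar d,\bar c)$, where $\bar d$ are new
constants. A model of these sentences would be a diverse extension of
$\E$ in which $\neg\Psi(\bar x,\bar c)$ has a solution. So there is no
model. By compactness, a finite part of the diagram already yields a
contradiction. Its conjunction is $\pi(\bar c)$.
\end{proof}

For $L\subseteq E^k$, let $\overline L$ be the set of points satisfying
every equation over $E$ that holds throughout $L$.

\begin{lemma}
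If an equation over $E$ holds on $L_1\times\cdots\times L_r\times E^s$,
then it holds on
$\overline{L_1}\times\cdots\times\overline{L_r}\times E^s$.
\label{lem:product}
\end{lemma}

\begin{proof}
Replace the factors one at a time. At step $i$, fix elements of all the
other factors and substitute them as constants. The result is an
equation over $E$ that holds on $L_i$, and hence on $\overline{L_i}$.
\end{proof}

We now prove Theorem~\ref{thm:cert}.

{\it If:} By condition~1, choose a diverse interpretation and a tuple
$\bar c$ satisfying $\pi$. By condition~2 and induction on derivations,
every tuple in $L_N$ satisfies $I_N(\bar x,\bar c)$. By condition~3, the
query holds in this interpretation. It is therefore valid by
Theorem~\ref{thm:diverse}.

{\it Only if:} Evaluate the grammar in an existentially closed $\E$. By
Theorem~\ref{thm:basis}, each set $\overline{L_N}$ is the solution set
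of a system $I_N(\bar x,\bar c)$, where $\bar c$ lists the finitely many
elements of $E$ that these systems use.

Take a rule (\ref{eq:rule}) with $s$ inputs, and an equation $e=0$ of
$I_N$. The equation $g\cdot e(\bar t,\bar c)=0$ holds on
$L_{N_1}\times\cdots\times L_{N_r}\times E^s$, since at each such point
either $g=0$ or $\bar t\in L_N$. By Lemma~\ref{lem:product}, it holds
whenever each $\bar x_i$ satisfies $I_{N_i}$. Thus the implication in
condition~2, with $\pi$ omitted and $\bar w=\bar c$, is true throughout
$\E$. The query is valid, so the system $\phi$ holds on $L_S$ and hence
on $\overline{L_S}$. The implication in condition~3 is therefore true
throughout $\E$ in the same sense.

Apply Lemma~\ref{lem:compact} to the conjunction of these finitely many
implications. The formula $\pi$ that it provides satisfies conditions~2
and~3. It satisfies condition~1 because $\pi(\bar c)$ is true in $\E$.

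Theorem~\ref{thm:main} follows. Run the enumeration of
Theorem~\ref{thm:diverse} in parallel with a search through all
candidate certificates. The first succeeds exactly when the query is
invalid, and the second exactly when it is valid.

\section{Modeling Programs and Tree Transducers}

\subsection{Programs and Recurrences}

Consider a program given by a control-flow graph with nondeterministic
branching. Its edges carry assignments $x:=t$, inputs $x:={?}$, and
guards {\bf assume}~$\neg\phi$, where $\phi$ is a p-formula. It may also
have mutually recursive procedures that take no parameters, write only
their own local variables, and return tuples of values. Read-only global
variables and arrays are represented by function symbols.

\begin{corollary}
For such a program, it is decidable whether a given p-formula holds
whenever control reaches a given point, for all interpretations of the
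function symbols over $\Q$.
\end{corollary}

\begin{proof}
Introduce a nonterminal for each program point. Its tuples are the
values that the local variables can have there, on paths from the entry
of the enclosing procedure. An entry point gives a rule with $r=0$, and
an assignment or input gives a rule with $r=1$. A guard is a disjunction
of disequalities and gives one rule for each. A call gives a rule with
$r=2$, whose premises are the call site and the exit of the callee.

A procedure behaves the same way at every call. For an assertion inside
a procedure, we must still account for whether it is ever called. Add a
nonterminal of dimension zero for each procedure, with a rule without
premises for the main one, and a rule deriving the callee's nonterminal
from the caller's together with the call site. Let $S$ copy the tuples
of the given point, with the nonterminal of its procedure as a second
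premise. Now apply Theorems~\ref{thm:main} and~\ref{thm:diverse}.
\end{proof}

A single loop already gives a zero test for sequences.

\begin{corollary}
Let $\bar u_0$ be a tuple of terms, let
$\bar u_{n+1}=\bar t(\bar u_n)$, and let $e$ be a term. It is decidable
whether $e(\bar u_n)=0$ for all $n$, all rational values of the
variables in $\bar u_0$, and all functions on $\Q$.
\end{corollary}

This covers identities between nested indefinite sums and products whose
summands contain expressions such as $f(n^2)$, $f(2^n)$, or
$f(n+f(n)^2)$, with $f$ unspecified.

\subsection{Macro Tree Transducers}

Equivalence of deterministic macro tree transducers \cite{ev85} is a
long-standing open problem \cite{en80,spm19}. It is decidable for
transducers of linear size increase \cite{em06}, for monadic output
alphabets \cite{smk18}, and for separated transducers without nested
calls \cite{spm19}. We obtain a further class, in which calls may be
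nested and a parameter may be copied.

We consider total deterministic transducers whose states have at most
one parameter $y$, and whose initial state has none. For each state $q$
and each input symbol $\sigma$ with $r$ children there is one right-hand
side, of the form
\[
\rho\ ::=\ y\mid d(\rho,\ldots,\rho)\mid q'(x_i)\mid q'(x_i,\rho).
\]
Here $d$ is an output symbol, $1\leq i\leq r$, and $y$ may appear only
if $q$ has a parameter. The output $q[s]$ on input
$s=\sigma(s_1,\ldots,s_r)$ is a tree that may have leaves $y$. It is
obtained by evaluating this right-hand side. The call $q'(x_i)$ denotes
$q'[s_i]$. The call $q'(x_i,\rho)$ denotes $C[u]$, the result of
substituting the value $u$ of $\rho$ for every $y$ in $C=q'[s_i]$.

Assign a positive integer {\em rank} to each output constant, and give
$y$ the rank $\infty$. The rank of a tree is the largest rank of a leaf.
A substitution $C[u]$ is {\em safe} if $y$ does not occur in $C$, or if
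the rank of $u$ exceeds the rank of every constant in $C$. A transducer
is {\em stratified} if every substitution it performs is safe.

For example, a transducer is stratified if its states with a parameter
never output constants. Such states may have rules like
\[
q(a(x_1),y)\to q(x_1,q(x_1,y)),\qquad q(e,y)\to d(y,y),
\]
which produce a tree with $2^{2^n}$ leaves from the input $a^n(e)$. A
transducer is also stratified if those states output only constants of
rank $1$ and every actual parameter contains $y$ or a constant of rank
$2$.

The {\em profile} of a tree records whether it contains $y$, and the
largest rank of a constant in it, taken as $0$ if there is none. The
profile of $C[u]$, and whether the substitution is safe, are determined
by the profiles of $C$ and $u$. A finite bottom-up automaton can
therefore compute the profiles of all the trees $q[s]$ from $s$.

\begin{theorem}
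It is decidable whether two transducers, stratified for the same
ranking, agree on a given regular set of input trees.
\label{thm:mtt}
\end{theorem}

We represent trees by $2\times2$ matrices of determinant $1$ over a
diverse interpretation. The representation is an algebraic counterpart
of the factorization of one-parameter patterns used in
\cite{en80,sps17}. For each output symbol $d$ with $r$ children and each
$J\subseteq\{1,\ldots,r\}$, take a function symbol $h_{d,J}$ with $4r$
arguments. Define
\[
A_{d,J}(W_1,\ldots,W_r)=\begin{pmatrix}1+h&h\\1&1\end{pmatrix},
\]
where $h$ is the result of applying $h_{d,J}$ to the entries of
$W_1,\ldots,W_r$. Let $M(y)$ be the identity matrix, and let
$M(d)=A_{d,\emptyset}()$ for a constant $d$. For
$t=d(t_1,\ldots,t_r)$ with $r\geq1$, let $J$ be the set of indices of
the children of largest rank, let $j=\max J$, and put
\begin{equation}
M(t)=A_{d,J}(W_1,\ldots,W_r)\,M(t_j),\qquad
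W_i=\begin{cases}M(t_i)M(t_j)^{-1}&\mbox{if }i\in J,\\
M(t_i)&\mbox{if }i\notin J.\end{cases}
\label{eq:matrix}
\end{equation}
All determinants are $1$, so the entries of an inverse are polynomials
in the entries of the matrix.

\begin{lemma}
The map $M$ is injective. If $y$ occurs in $C$ and $C[u]$ is safe, then
$M(C[u])=M(C)M(u)$.
\label{lem:matrix}
\end{lemma}

\begin{proof}
Unfolding (\ref{eq:matrix}) expresses $M(t)$ as a product of matrices
$A$, given by a sequence of application values $h$. We first show that
$M(t)$ determines this sequence. Suppose that two different sequences
give the same product. The distinct values in them are algebraically
independent, so the products remain equal when we replace these values
by distinct positive integers. For a positive integer $h$,
\[
\begin{pmatrix}1+h&h\\1&1\end{pmatrix}=U^hV,\qquad\mbox{where }\
U=\begin{pmatrix}1&1\\0&1\end{pmatrix},\quad
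V=\begin{pmatrix}1&0\\1&1\end{pmatrix}.
\]
We would thus have two different words in $U$ and $V$ with the same
product. But $U$ and $V$ are well known to generate a free monoid.

The sequence is empty only for $t=y$. Otherwise, by (\ref{eq:inj}), its
first element determines $d$, $J$, and the $W_i$. If $d$ is not a
constant, the remaining elements determine $M(t_j)$, and hence every
$M(t_i)$. Injectivity follows by induction on $t$.

The second statement is proved by induction on $C$, and is clear for
$C=y$. For $C=d(C_1,\ldots,C_r)$, the set $J$ indexes the children that
contain $y$. By safety, the same set indexes the children of largest
rank in $C[u]$. By induction, $M(C_i[u])=M(C_i)M(u)$ for $i\in J$, and
the other children are unchanged. Every $W_i$ is therefore unchanged,
and (\ref{eq:matrix}) gives the result.
\end{proof}

To prove Theorem~\ref{thm:mtt}, take a deterministic bottom-up automaton
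that recognizes the given set and computes the profiles for both
transducers. Its states will be nonterminals. The tuple generated for an
input tree $s$ lists the entries of $M(q[s])$ for every state $q$ of
either transducer. Given the profiles at the children of a node,
(\ref{eq:matrix}) and Lemma~\ref{lem:matrix} express the tuple at that
node by terms in the tuples at its children. Each transition thus gives
a rule, and we add rules copying the tuples of accepting states to $S$.

The query equates the matrices of the two initial states. Since $M$ is
injective, it holds in our diverse interpretation exactly when the
transducers agree. By Theorem~\ref{thm:diverse} this is the same as
validity, which Theorem~\ref{thm:main} decides.

\section{Conclusions}

Positive equality assertions remain decidable when polynomial arithmetic
and uninterpreted functions are combined. Positivity lets us confine
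attention to diverse interpretations, and in those interpretations
infinitely many preconditions always reduce to finitely many. The
restriction on polarity cannot be dropped, since equality guards lead to
undecidability \cite{mrs05}. Neither can we add unrestricted
substitution of computed polynomials into one another \cite{bps18}.

Two questions are left open. First, our proof gives no upper bound on
complexity. The problem is Ackermann-hard already without function
symbols \cite{bdsw17}. Second, Theorem~\ref{thm:mtt} does not settle the
equivalence problem for general macro tree transducers. Our matrix
representation does not respect unsafe substitutions, and it does not
handle states with two parameters.

\end{document}
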